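\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H^1}
\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\title{Optimal supports of linear and von K\'arm\'an plates are finite trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the best way to glue an isotropic elastic plate along a connected set $K$, when the cost is the compliance plus a multiple of the length of $K$. For the biharmonic model with a clamped edge, Lemenant and Pakzad proved that optimal supports are regular outside a set of dimension less than one. We show that every optimal support is a finite tree. This holds for the linear model and for the nonlinear von K\'arm\'an model, for every $L^2$ load, and up to the edge of the plate, whether free or clamped. Inside the plate and away from the endpoints, the tree consists of $C^{1,\alpha}$ arcs meeting by three at $120^\circ$. Optimal gluing patterns of 3D nonlinearly elastic plates converge to these trees. The proof rests on a sharp monotonicity formula for the Lam\'e system with a connected Dirichlet set, and on a one-sided variation at the free edge. It does not require the equilibrium to be unique.
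\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded connected open set with smooth boundary, and let $K\subset\ov\Omega$ be a continuum, that is, a nonempty compact connected set. For $k=1,2$, let $H^k_{0,K}(\Omega)$ be the closure in $H^k(\Omega)$ of the smooth functions on $\ov\Omega$ that are zero near $K$. We say that its elements \emph{vanish on $K$}. Given a Poisson ratio $\nu\in(-1,\frac12]$, set
$$Q(A)=(1-\nu)|A|^2+\nu(\tr A)^2$$
for symmetric matrices $A$. Up to a factor, this is the plate energy density of a general isotropic material.

A configuration of the plate is a pair $U=(w,u)$, where $w$ is the horizontal displacement and $u$ the deflection. Under a vertical load $f\in L^2(\Omega)$ its energy is
$$I(U)=\int_\Omega \big(\mathcal W(U)-fu\big)\,dx,\qquad
\mathcal W(U)=\frac12Q\Big(\sym\nabla w+\frac\kappa2\nabla u\otimes\nabla u\Big)+\frac1{24}Q(\nabla^2u).$$
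The value $\kappa=0$ gives the linear (biharmonic) plate and $\kappa=1$ the von K\'arm\'an plate. The compliance of the plate glued along $K$ is
$$\CC(K)=-\inf\big\{I(U):\ U\in H^1_{0,K}(\Omega,\R^2)\times H^2_{0,K}(\Omega)\big\}\in[0,+\infty].$$
No condition is imposed on $\partial\Omega\setminus K$, so the edge is free. For $\lambda>0$, the \emph{optimal support problem} is
\begin{equation}\label{P}
\min\big\{\CC(K)+\lambda\HH(K):\ K\subset\ov\Omega\text{ a continuum}\big\}.
\end{equation}

For $\kappa=\nu=0$ this problem was introduced by Lemenant and Pakzad \cite{LP}. They studied it under the additional constraint $\partial\Omega\subset K$. By a duality with the Griffith functional, they showed that minimizers are $C^{1,\alpha}$ in $\Omega$ outside a set of Hausdorff dimension less than one. This allows infinitely many branches and loops, and it says nothing about a free edge.

Our main result determines the structure of all minimizers. A \emph{loop} is a simple closed curve. A \emph{finite tree} is a continuum without loops which is a point or a finite union of arcs.

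\begin{theorem}\label{main}
Let $\kappa\in\{0,1\}$, $f\in L^2(\Omega)$ and $\lambda>0$. Problem \eqref{P} has a minimizer, and every minimizer $K$ is a finite tree. If $K$ is not a point, then moreover:
\begin{enumerate}
\item near any point of $K\cap\Omega$ other than an endpoint, $K$ is a $C^{1,\alpha}$ arc, or the union of three $C^{1,\alpha}$ arcs meeting at $120^\circ$, for some $\alpha>0$;
\item at an endpoint lying in $\Omega$, every blow-up limit of $K$ is a half-line.
\end{enumerate}
\end{theorem}

The finiteness is global: branches accumulate neither inside the plate nor at its edge. In the setting of \cite{LP}, where the edge is glued, the boundary need not be smooth.

\begin{theorem}\label{clamped}
Let $\Omega$ be a bounded Lipschitz domain with connected boundary, and let $K$ minimize $\CC+\lambda\HH$ among the continua with $\partial\Omega\subset K\subset\ov\Omega$. Then $K$ is the union of $\partial\Omega$ and finitely many finite trees, each meeting $\partial\Omega$ at one point. It contains no loop other than $\partial\Omega$, and conclusions (1) and (2) of Theorem \ref{main} hold.
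\end{theorem}

These trees also describe the best gluing of a thin 3D body. Let $W$ be a stored energy as in \cite{LP}: it is frame indifferent, $C^2$ near $SO(3)$, zero on $SO(3)$, and bounded below by $c\dist^2(\cdot,SO(3))$. We assume that its plate quadratic form, denoted by $Q_2$ in \cite{FJM,LP}, equals $Q$. For $\beta\ge4$ and $y\in H^1(\Omega^h,\R^3)$, where $\Omega^h=\Omega\times(0,h)$, put
$$E^h(y)=\frac1h\int_{\Omega^h}W(\nabla y)\,dx,\qquad J^h(y)=E^h(y)-h^{\beta/2}\int_{\Omega^h}f(x')(y_3-x_3)\,dx.$$
With $K_h=\{x'\in\Omega:\dist(x',K)<h\}$, the 3D compliance is
$$\CC_h(K)=-h^{-\beta}\inf\big\{J^h(y):\ y(x)=x\text{ on }K_h\times\{0\}\big\}.$$

\begin{theorem}\label{3d}
Let $\kappa=1$ if $\beta=4$, and $\kappa=0$ if $\beta>4$. As $h\to0$, the infimum of $\CC_h+\lambda\HH$ over the continua of $\ov\Omega$ converges to the minimum in \eqref{P}. If $K^h$ attains this infimum up to $o(1)$, then a subsequence converges in the Hausdorff distance to a minimizer $K$ of \eqref{P}, and $\HH(K^h)\to\HH(K)$.
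\end{theorem}

For membranes, the analogue of \eqref{P} is the optimal compliance problem of Buttazzo and Santambrogio \cite{BS}. Its minimizers were shown to be finite networks by Chambolle, Lamboley, Lemenant and Stepanov \cite{CLLS}, using Bonnet's monotonicity formula \cite{Bonnet} and a duality with the Mumford--Shah functional. For the biharmonic equation, sharp H\"older estimates in nonsmooth planar domains go back to Kondratiev and Oleinik \cite{KO}, see also \cite{KKLO}.

The closest work to ours is the recent paper of Labourie, Lemenant and Nahon \cite{LLN}. They prove a monotonicity formula for biharmonic functions clamped on a connected set, and deduce that connected Griffith minimizers are locally finite networks. For $\kappa=0$, the interior part of Theorem \ref{main} is the counterpart of their theorem. The biharmonic case of Section \ref{sec:mono} is an averaged form of their formula, which we rederive in order to treat both unknowns together. Three further difficulties have to be overcome here.

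First, when $\kappa=1$ the horizontal displacement is as singular as the deflection, and it solves the Lam\'e system with a \emph{Dirichlet} condition on $K$. The Airy function does not reduce this to a clamped plate. We prove a monotonicity formula for this system by testing it against
$$\frac1{|x|}\big(w_re_r+\mu\,w_\theta e_\theta\big),\qquad \mu=\frac{5-3\nu}{7-\nu}.$$
It gives the sharp bound $\int_{B_r}|\nabla w|^2\le Cr\int_{B_1}|\nabla w|^2$ for every connected Dirichlet set joining $0$ to $\partial B_1$. The use of a matrix weight is in the spirit of Maz'ya's weighted positivity, see \cite{LM}.

Second, the von K\'arm\'an energy is not convex. There is no duality, and different competitors may be tested by different equilibria. We therefore use decay estimates that depend only on the geometry of the support and hold for all equilibria at once.

Third, we have no monotonicity formula at a free edge. Instead, we cut $n$ tips of $K$ and at the same time push $K$ away from the edge. If the cuts were not profitable, the equilibrium would store so much energy along the edge that the push would be profitable.

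We do not prove that the tangent at an endpoint is unique, nor that $K$ is $C^1$ where it touches $\partial\Omega$. Isotropy is used in an essential way. Theorem \ref{3d} is a short consequence of \cite{FJM,LP} and is proved first. The Sobolev space facts that we need are collected in the appendix.

\section{Existence and justification from 3D nonlinear elasticity}

\subsection{Existence}
The compliance $\CC(K)$ is the supremum of $-I(U)$ over the smooth $U$ that are zero near $K$. Such a $U$ is also zero near every set close enough to $K$. Hence $\CC$ is lower semicontinuous for the Hausdorff distance. It is finite when $\diam K>0$, by Lemma \ref{korn}. The theorems of Blaschke and Go\l\k ab now give a minimizer of \eqref{P}, with or without the constraint $\partial\Omega\subset K$.

\subsection{Proof of Theorem \ref{3d}}
Let $K^h\to K$, and let $U$ be smooth and zero near $K$. The recovery sequence $y^h$ of \cite[Section 6]{FJM} satisfies $h^{-\beta}J^h(y^h)\to I(U)$. It is given by a pointwise formula in $U$ and its derivatives, and equals the identity above any open set where $U=0$. It is therefore admissible for $K^h$ when $h$ is small, and
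\begin{equation}\label{3dinf}
\liminf_{h\to0}\CC_h(K^h)\ge\CC(K).
\end{equation}

Next we fix $K$ with $\diam K>0$ and show that $\limsup\CC_h(K)\le\CC(K)$. By \cite[Lemma 2.7, Corollary A.4, Theorem A.5]{LP}, there is $c\in(0,1)$ such that, for small $h$, every admissible $y$ satisfies
\begin{equation}\label{LPest}
\frac1h\int_{\Omega^h}|y_3-x_3|^2\le\frac C{h^2}E^h(y),\qquad \frac1h\int_{K_{ch}\times(0,h)}|\nabla y-{\rm Id}|^2\le CE^h(y).
\end{equation}
Let $y^h$ be almost minimizers with $J^h(y^h)\le0$. The first bound gives $E^h(y^h)\le Ch^\beta$. By \cite[Theorems 2.10 and 2.13]{LP}, along a subsequence the rescaled averages
$$w_h=h^{-\beta/2-1}\int_0^h\big((y^h)'-x'\big)\,dx_3,\qquad u_h=h^{-\beta/2}\int_0^h(y^h_3-x_3)\,dx_3$$
converge weakly in $H^1$ to some $w\in H^1$ and $u\in H^2_{0,K}(\Omega)$, and $\liminf h^{-\beta}J^h(y^h)\ge I(w,u)$.

It remains to check that $w$ vanishes on $K$. Since $y^h$ is the identity on $K_h\times\{0\}$, the second bound in \eqref{LPest} gives $\int_{K_{ch}}|w_h|^2\le Ch^2$. Let $\chi_h$ be a cut-off equal to $0$ on $K_{ch/2}$ and to $1$ outside $K_{ch}$, with $|\nabla\chi_h|\le C/h$. Then $\chi_hw_h$ is bounded in $H^1_{0,K}$ and converges to $w$ in $L^2$. Thus $w\in H^1_{0,K}$ and $I(w,u)\ge-\CC(K)$, as required.

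Finally, a point can be replaced by an arbitrarily short arc containing it without increasing $\CC$. It follows that $\limsup\inf(\CC_h+\lambda\HH)\le\min(\CC+\lambda\HH)$. Together with \eqref{3dinf} and the theorems of Blaschke and Go\l\k ab, this proves the theorem. \qed

\section{A monotonicity formula for the Lam\'e and biharmonic equations}\label{sec:mono}

In this section constants depend only on $\nu$, unless stated otherwise. The unknown $\phi$ is $\R^2$-valued if $k=1$ and scalar if $k=2$. Put
$$g=\frac2{1-\nu}\in(1,4],\qquad\gamma=g-1,\qquad\mu=\frac{g+3}{3g+1}\in\Big(\frac12,1\Big),$$
$$a_1(\phi,\psi)=\int\nabla\phi:\nabla\psi+\gamma\dv\phi\dv\psi,\qquad a_2(\phi,\psi)=\int\nabla^2\phi:\nabla^2\psi.$$
We also write $Q$ for the associated bilinear form. If $\psi$ has compact support, integration by parts gives
$$\int Q(\sym\nabla\phi,\sym\nabla\psi)=\frac1g\,a_1(\phi,\psi),\qquad\int Q(\nabla^2\phi,\nabla^2\psi)=a_2(\phi,\psi)=\int\Delta\phi\,\Delta\psi .$$

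A closed set $K$ is \emph{anchored} in a disc $B$ if $(K\cap\ov B)\cup\partial B$ is connected. A \emph{solution in $B\setminus K$} is a function $\phi\in H^k(B)$ such that $\chi\phi\in H^k_0(B\setminus K)$ for all $\chi\in C_c^\infty(B)$, and $a_k(\phi,\psi)=0$ for all $\psi\in H^k_0(B\setminus K)$. We set
$$\omega_\phi(x,r)=\frac1r\int_{B_r(x)}|\nabla^k\phi|^2,$$
and omit $x$ when it is the origin.

\subsection{A weighted identity}
Let $K$ be anchored in $B_1$ with $0\in K$, and let $\phi$ be a solution in $B_1\setminus K$. In the coordinates $r=e^\tau$ and $\theta$, write
$$\phi=r^{1/2}(ae_r+be_\theta),\quad v=(a,b)\quad\text{if }k=1,\qquad\qquad\phi=r^{3/2}v\quad\text{if }k=2.$$
A prime denotes $\partial_\tau$.

No closed curve of $B_1\setminus K$ winds around $0$, so the argument has a continuous branch $\vartheta$ on $B_1\setminus K$. The function $\sigma=\cos\frac{\theta-\vartheta}2$ takes the values $\pm1$, is locally constant off $K$, and changes sign under $\theta\mapsto\theta+2\pi$. Locally, $\phi$ is an $H^k$ limit of smooth functions that are zero near $K$. Hence $\sigma v\in H^k_{\rm loc}$, and its derivatives are $\sigma$ times those of $v$.

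Quadratic expressions in $v$ and its derivatives are unchanged if we replace $v$ by $\sigma v$, and we do so. Then $v$ is \emph{antiperiodic} in $\theta$, and its Fourier frequencies are $m=\frac12,\frac32,\frac52,\dots$ With $\|\cdot\|$ the norm of $L^2(0,2\pi)$, let
$$E(\tau)=\sum_{i+j\le k}\|\partial_\tau^i\partial_\theta^jv(\tau,\cdot)\|^2.$$

\begin{lemma}\label{identity}
There are a finite-dimensional space $\mathcal N$ of antiperiodic trigonometric polynomials, an $L^2$-bounded projection $\Pi$ onto $\mathcal N$, and quadratic expressions $D,P,R_0,R_1$ in $v(\tau,\cdot)$ and its derivatives of order at most $k$, such that
$$D\simeq\sum_{j\le k}\|\partial_\theta^j(v-\Pi v)\|^2+\sum_{i\ge1,\ i+j\le k}\|\partial_\tau^i\partial_\theta^jv\|^2,\qquad P\simeq\|\Pi v\|^2,\qquad|R_0|+|R_1|\le C\sqrt{DE},$$
and the distribution $F=P+R_0-R_1'$ satisfies $F'=D$ on $(-\infty,0)$.
\end{lemma}

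\begin{proof}
Let $\zeta\in C_c^\infty(-\infty,0)$.

\emph{The Lam\'e system.} We test with $\psi=\zeta(\tau)r^{-1/2}(ae_r+\mu be_\theta)$, formed with the components of $\phi$ before multiplication by $\sigma$. It belongs to $H^1_0(B_1\setminus K)$. In the polar frame,
$$\nabla\phi=r^{-\frac12}\begin{pmatrix}a'+\frac a2&a_\theta-b\\ b'+\frac b2&b_\theta+a\end{pmatrix},\qquad
\nabla\psi=r^{-\frac32}\begin{pmatrix}(\zeta a)'-\frac{\zeta a}2&\zeta(a_\theta-\mu b)\\ \mu(\zeta b)'-\frac{\mu\zeta b}2&\zeta(\mu b_\theta+a)\end{pmatrix}.$$
Put $\delta=\gamma(1+\mu)$. We use $dx=r^2d\tau\,d\theta$, the identity $\int a_\theta b\,d\theta=-\int ab_\theta\,d\theta$, and the relation $2(1+\mu)+\frac\gamma2(3\mu+1)=g+3$. The equation becomes
\begin{align*}
0={}&\iint\zeta\Big[ga'^2+\mu b'^2+\delta a'b_\theta+2\gamma aa'+a_\theta^2+g\mu b_\theta^2+\tfrac{3g}4a^2+\tfrac{3\mu}4b^2+(g+3)ab_\theta\Big]\\
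&+\iint\zeta'\Big[gaa'+\mu bb'+\tfrac{1+3\gamma}2a^2+\tfrac\mu2b^2+\gamma ab_\theta\Big].
\end{align*}
Expand $(a,b)$ in the modes $\pi^{-1/2}(A\cos m\theta,B\sin m\theta)$ and $\pi^{-1/2}(A\sin m\theta,-B\cos m\theta)$. Distinct modes do not interact, and both types contribute the same expression in $A(\tau)$, $B(\tau)$. Set
$$d_m=gm^2+\tfrac34,\qquad c_m=\frac{(3g+1)m}{2d_m},\qquad n_m=\frac g{d_m}\big(m^2-\tfrac14\big)\big(m^2-\tfrac94\big),\qquad Z=B+c_mA.$$
The terms of the first bracket without $\tau$-derivatives give
$$\big(m^2+\tfrac{3g}4\big)A^2+(g+3)mAB+\mu d_mB^2=\mu d_mZ^2+n_mA^2.$$
Write $\delta mA'B=\delta mA'Z-\delta mc_mAA'$, and integrate the terms $\zeta AA'$ by parts. We obtain $\int(\zeta\sum D_m+\zeta'\sum F_m)\,d\tau=0$, where the sums run over all modes and
\begin{align*}
D_m&=gA'^2+\mu B'^2+\delta mA'Z+\mu d_mZ^2+n_mA^2,\\
F_m&=gAA'+\mu BB'+\tfrac12(g+\delta mc_m)A^2+\tfrac\mu2B^2+\gamma mAB.
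\end{align*}

Since $\delta=\frac{4(g^2-1)}{3g+1}<\frac{4g}3$ and $\mu>\frac12$, we have $\delta^2m^2\le\frac89\cdot4g\mu d_m$. Therefore
$$D_m\simeq A'^2+B'^2+m^2Z^2+n_mA^2 .$$
Here $n_{1/2}=n_{3/2}=0$, $n_m\simeq m^2$ for $m\ge\frac52$, and $mc_m$ is bounded. Let $\Pi$ delete the modes $m\ge\frac52$ and replace $(A,B)$ by $(A,-c_mA)$ in the others. Then $D=\sum D_m$ has the stated size.

We have $c_{1/2}=1/\mu$ and $c_{3/2}=1$. When $Z=A'=B'=0$, substitution gives
$$F_{1/2}=\frac{4g}{g+3}A^2,\qquad F_{3/2}=\frac{4g}{3g+1}A^2.$$
Let $P$ be the sum of these expressions over the four modes with $m\le\frac32$. Every term of $R_0=\sum F_m-P$ contains a factor $A'$, $B'$ or $Z$, or belongs to a mode $m\ge\frac52$. Hence $|R_0|\le C\sqrt{DE}$. We take $R_1=0$.

\emph{The biharmonic equation.} We test with $\zeta\phi/r$. Let $y(\tau)$ be a Fourier coefficient of $v$ of frequency $m$, and put $p=\frac94-m^2$, $q=\frac14-m^2$. The equation reads
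$$\sum\int(y''+3y'+py)\big((\zeta y)''+(\zeta y)'+q\zeta y\big)\,d\tau=0.$$
Integrating by parts, we get $\sum\int\big(\zeta D_m+\zeta'F_m+\zeta''y(y''+3y')\big)\,d\tau=0$ with
\begin{align*}
D_m&=y''^2+\big(2m^2+\tfrac12\big)y'^2+pq\,y^2,\\
F_m&=\big(m^2+\tfrac34\big)y^2+\big(2m^2+\tfrac12\big)yy'+yy''+2y'y''+4y'^2.
\end{align*}
Let $\Pi$ be the projection onto the frequencies $\frac12$ and $\frac32$. The lemma follows with $D=\sum D_m$, $P=\sum_{m\le3/2}(m^2+\frac34)y^2$, $R_0=\sum F_m-P$ and $R_1=\sum y(y''+3y')$.
\end{proof}

\subsection{Monotonicity and rigidity}
Fix $\xi\in C_c^\infty(-1,0)$ with $\xi\ge0$ and $\int\xi=1$, and define
$$\Phi(\tau)=\langle F,\xi(\cdot-\tau)\rangle,\qquad\tau\le0.$$
The definition extends to discs of any radius by scaling.

\begin{prop}\label{mono}
The function $\Phi$ is nonnegative and nondecreasing. For $\tau\le0$ and $\tau_1+1\le\tau_2\le0$,
\begin{gather}
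\Phi(\tau_2)-\Phi(\tau_1)\ge\int_{\tau_1}^{\tau_2-1}D,\label{diss}\\
\Phi(\tau)\le C\int_{\tau-1}^\tau E\le C\omega_\phi(e^\tau),\qquad \omega_\phi(e^{\tau-2})\le C\int_{\tau-2}^{\tau-1}E\le C\Phi(\tau).\label{comp}
\end{gather}
\end{prop}

\begin{proof}
We have $\Phi'(\tau)=\int\xi(\cdot-\tau)D\ge0$, which gives the monotonicity and \eqref{diss}. The first pair of inequalities in \eqref{comp} follows from Lemmas \ref{identity} and \ref{poinc}.

For small $\rho$, let $\chi_\rho$ be a standard cut-off equal to $1$ near $\ov B_\rho$ and supported in $B_{2\rho}$. Let $\phi_\rho$ minimize $a_k$ in the affine space $(1-\chi_\rho)\phi+H^k_0(B_1\setminus(K\cup\ov B_\rho))$. It is a solution in $B_1\setminus(K\cup\ov B_\rho)$. Since $\phi$ is $a_k$-orthogonal to $H^k_0(B_1\setminus K)$, the function $\phi_\rho$ also minimizes the distance to $\phi$ in this space. By Lemma \ref{poinc},
\begin{equation}\label{phirho}
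a_k(\phi-\phi_\rho,\phi-\phi_\rho)\le a_k(\chi_\rho\phi,\chi_\rho\phi)\le C\int_{B_{2\rho}}|\nabla^k\phi|^2.
\end{equation}
The function $\Phi_\rho$ associated with $\phi_\rho$ and the same sign $\sigma$ is nondecreasing, and it is zero for $\tau<\log\rho$. So it is nonnegative. By \eqref{phirho}, $\Phi_\rho\to\Phi$ pointwise as $\rho\to0$. Thus $\Phi\ge0$.

Now let $J=(\tau-2,\tau-1)$ and $\xi_J=\xi(\cdot-\tau+1)$. The Poincar\'e inequality in the variable $\tau$, applied to $\Pi v$, and Lemma \ref{identity} give
$$\int_JE\le C\int\xi_JP+C\int_JD\le C\Phi(\tau-1)+C\Big(\int_JD\Big)^{\frac12}\Big(\int_JE\Big)^{\frac12}+C\int_JD.$$
By \eqref{diss} and $\Phi\ge0$, we have $\int_JD\le\Phi(\tau)$. Hence $\int_JE\le C\Phi(\tau)$. Finally, test the equation with $\chi\phi$, where $\chi=1$ on $B_{e^{\tau-2}}$ and $\chi$ is supported in $B_{e^{\tau-1}}$. This gives $\omega_\phi(e^{\tau-2})\le C\int_JE$.
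\end{proof}

The elements of $\mathcal N$ that vanish at $\theta=\pi$, together with their derivative if $k=2$, are
\begin{align}
(a,b)&=\cos\tfrac\theta2\,\Big[C_1\big(1-\mu-2\cos\theta,\ 2\sin\theta\big)+C_2\big(2\mu\sin\theta,\ 1-\mu+2\mu\cos\theta\big)\Big]&&(k=1),\label{slit1}\\
v&=\cos^2\tfrac\theta2\,\Big[C_1\cos\tfrac\theta2+C_2\sin\tfrac\theta2\Big]&&(k=2).\label{slit2}
\end{align}
If $(C_1,C_2)\ne0$, they have no such zero in $(-\pi,\pi)$. This is clear for \eqref{slit2}. For \eqref{slit1}, the determinant of the two vectors is $(1-\mu)^2(1-2\cos\theta)-4\mu<0$. We call the corresponding nonzero functions $\phi$, and their rotations, \emph{slit solutions}. The slit is the half-line on which they vanish.

\begin{lemma}\label{rigid}
Let $K_n\ni0$ be anchored in $B_{e^3}$, and let $\phi_n$ be solutions in $B_{e^3}\setminus K_n$ with $\Phi_n(3)=1$ and $\Phi_n(-2)\to1$. Put $\mathcal A=\{e^{-2}<|x|<e^2\}$. Along a subsequence, there is a slit solution $\phi$, with slit $S$, such that the sets $K_n$ accumulate in $\mathcal A$ only on $S$, and $\phi_n\to\phi$ in $H^k_{\rm loc}(\mathcal A\setminus S)$.
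\end{lemma}

\begin{proof}
By Proposition \ref{mono}, $\int_{-2}^2E_n\simeq1$ and $\int_{-2}^2D_n\to0$. So a subsequence of $v_n$ converges strongly in $H^k((-2,2)\times(0,2\pi))$ to a nonzero $v\in\mathcal N$ independent of $\tau$. Let $\phi$ be the corresponding smooth function on $\mathcal A$, defined up to sign. Then $|\nabla^j\phi_n|\to|\nabla^j\phi|$ in $L^2(\mathcal A)$ for $j\le k$.

Let $x\in\mathcal A$ be an accumulation point of the $K_n$. Passing to the limit in Lemma \ref{poinc}, we get $\int_{B_\rho(x)}|\nabla^j\phi|^2\le C\rho^4$ for $j<k$ and small $\rho$. Thus $\nabla^j\phi(x)=0$ for $j<k$. Such points $x$ exist because every $K_n$ crosses $\mathcal A$. Hence $\phi$ is a slit solution, and all these points lie on its slit $S$.

On each compact connected subset of $\mathcal A\setminus S$, the sign $\sigma_n$ is constant for large $n$. After a further extraction, and possibly changing the sign of $\phi$, we obtain the convergence of $\phi_n$.
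\end{proof}

\subsection{Decay in terms of the geometry}

\begin{defn}
A set $K$ is \emph{$\eps$-thin at $(x,r)$} if there is a half-line $S$ starting at $x$ such that $\dist(y,S)\le\eps r$ for all $y\in K$ with $\frac r4\le|y-x|\le4r$. We denote by $N_\eps(K,x;\rho,R)$ the number of radii $r\in[\rho,R]\cap2^{\mathbb Z}$ for which $K$ is not $\eps$-thin at $(x,r)$.

We say that $K$ is \emph{two-sided at $(x,r)$} if, for some unit vector $e$, both points $x\pm re$ are within $r/4$ of $K$. In this case $K$ is not $\frac12$-thin at $(x,r)$.
\end{defn}

\begin{cor}\label{decay}
For each $\eps>0$ there is $q=q(\eps)\in[2^{-1/4},1)$ with the following property. If $\rho\le R$, $K$ is anchored in $B_R(x)$ and meets $\ov B_\rho(x)$, and $\phi$ is a solution in $B_R(x)\setminus K$, then
$$\omega_\phi(x,\rho)\le Cq^{N_\eps(K,x;\rho,R)}\,\omega_\phi(x,R).$$
\end{cor}

\begin{proof}
We may take $x=0$, $R=1$ and $\rho<\frac14$. Suppose first that $0\in K$. By Lemma \ref{rigid} and scaling, there is $\eta(\eps)\in(0,\frac12)$ such that
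$$\Phi(\log r-2)\le(1-\eta)\Phi(\log r+3)$$
whenever $r\le e^{-3}$ and $K$ is not $\eps$-thin at $(0,r)$. Discard a bounded number of radii near $\rho$ and near $1$, and keep one in eight of the remaining non-thin dyadic radii. The intervals $(\log r-2,\log r+3)$ are then disjoint, and the estimate follows from Proposition \ref{mono}.

In general, let $\phi_\rho$ be as in \eqref{phirho}. Then $\omega_{\phi_\rho}(1)\le C\omega_\phi(1)$. The first case applies to $K\cup\ov B_\rho$, and bounds $\omega_{\phi_\rho}(2\rho)$ as desired. Put $z=\phi-\phi_\rho\in H^k_0(B_1\setminus K)$. Since $(1-\chi_\rho)z$ is a test function for $\phi_\rho$, Lemma \ref{poinc} gives
$$a_k(z,z)=-a_k(\phi_\rho,z)=-a_k(\phi_\rho,\chi_\rho z)\le C\|\nabla^k\phi_\rho\|_{L^2(B_{2\rho})}\|\nabla^kz\|_{L^2(B_1)}.$$
Hence $\omega_\phi(\rho)\le C\omega_{\phi_\rho}(2\rho)$, which concludes the proof.
\end{proof}

\subsection{A free edge which neither stretches nor bends}
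Let $B^+=B_1\cap\{x_2>0\}$ and $T=(-1,1)\times\{0\}$. Write $\mathcal D\phi=\sym\nabla\phi$ if $k=1$, and $\mathcal D\phi=\nabla^2\phi$ if $k=2$.

\begin{prop}\label{half}
Let $K\subset\ov{B^+}$ be anchored in $B_1$, with $0\in K$. Let $\phi\in H^k(B^+)$ vanish on $K$, locally in $B_1$, and satisfy
\begin{equation}\label{free}
\int_{B^+}Q(\mathcal D\phi,\mathcal D\psi)=0\qquad\text{for all }\psi\in C_c^\infty(B_1\setminus K).
\end{equation}
Suppose that $\phi_1$ is constant on $T$ if $k=1$, and that $\phi$ is affine on $T$ if $k=2$. Then, for some $\alpha=\alpha(\nu)>0$ and all $r\le1$,
$$\int_{B^+\cap B_r}|\nabla^k\phi|^2\le Cr^{1+\alpha}\int_{B^+}|\nabla^k\phi|^2.$$
\end{prop}

\begin{proof}
Let $z=\phi_1$ if $k=1$, and $z=\partial_1\phi$ if $k=2$. Then $z$ equals a constant $c$ on $T$, and has a zero on almost every half-circle centered at $0$. Thus $c^2\le Cs\int_{B^+\cap\partial B_s}|\nabla z|^2$ for almost every $s$. Since $\nabla z\in L^2$, this forces $c=0$. If $k=2$ we also have $\phi(0)=0$, so $\phi=0$ on $T$.

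Extend $\phi$ across $T$, with $\phi_1$ odd and $\phi_2$ even if $k=1$, and with $\phi$ odd if $k=2$. Let $K^*$ be the union of $K$ and its reflection. The extension belongs to $H^k(B_1)$ and vanishes on $K^*$, by Lemma \ref{closure}(a). Splitting test functions according to their symmetry, we see from \eqref{free} that it is a solution in $B_1\setminus K^*$.

By Proposition \ref{mono}, it suffices to find $\eta=\eta(\nu)>0$ such that $\Phi(\tau-2)\le(1-\eta)\Phi(\tau+3)$ for all such solutions and all $\tau\le-3$. If there is none, Lemma \ref{rigid} produces a slit solution as a limit of rescaled ones. Its slit is symmetric, so we may assume that it is $\{\theta=\pi\}$. The symmetry of the limit gives $C_1=0$ in \eqref{slit1} or \eqref{slit2}, and we normalize $C_2=1$.

The limit also satisfies \eqref{free} near the point $(1,0)$, hence the natural boundary conditions there. But at this point
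\begin{align*}
\partial_2\phi_1+\partial_1\phi_2&=a_\theta-\frac b2=\frac{3\mu-1}2\ne0&&\text{if }k=1,\\
\partial_2\Delta\phi+(1-\nu)\partial_2\partial_1^2\phi&=\frac{1+\nu}8\ne0&&\text{if }k=2.
\end{align*}
So the shear force does not vanish, a contradiction.
\end{proof}

\section{Energy decay for equilibria}

Fix $d_0>0$. From now on, constants may depend on $\Omega,\nu,f,d_0$, and $\alpha$ denotes a positive exponent which may decrease from line to line. We fix $r_0\le\min(1,d_0/4)$, small compared with the geometry of $\partial\Omega$.

For $0<t\le r_0$, let $\Omega_t=\{x:\dist(x,\Omega)<t\}$ be the enlarged plate, and let $\Omega_0=\Omega$. We extend $f$ by zero and put $I_t(U)=\int_{\Omega_t}(\mathcal W(U)-fu)$. For a continuum $L\subset\ov\Omega$ with $\diam L\ge d_0$, a \emph{state for $(L,t)$} is any minimizer of $I_t$ in $H^1_{0,L}(\Omega_t,\R^2)\times H^2_{0,L}(\Omega_t)$.

By Lemma \ref{korn}, the inequality $I_t(U)\le0$ bounds first $u$ and then $w$. So states exist, and all of them satisfy
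\begin{equation}\label{bound}
\|w\|_{H^1(\Omega_t)}+\|u\|_{H^2(\Omega_t)}\le C.
\end{equation}
For a state we write
$$\omega(x,r)=\frac1r\int_{\Omega_t\cap B_r(x)}\big(|\nabla w|^2+|\nabla^2u|^2\big).$$

The nonlinear terms are of lower order. Indeed, let $\phi=w$ (with $k=1$) or $\phi=u$ (with $k=2$). If $x\in\ov{\Omega}_t$, $r\le r_0$, and $\psi\in H^k_{0,L}(\Omega_t)$ is zero outside $B_r(x)$, then
\begin{equation}\label{EL}
\Big|\int_{\Omega_t}Q(\mathcal D\phi,\mathcal D\psi)\Big|\le Cr^{3/4}\|\nabla^k\psi\|_{L^2}.
\end{equation}
To see this, note that \eqref{bound} bounds $\nabla u$ in $L^{16}$, so that $\|\nabla u\|_{L^4(\Omega_t\cap B_r(x))}\le Cr^{3/8}$. By the Euler--Lagrange equations, the left side of \eqref{EL} is at most $C\int|\nabla u|^2|\nabla\psi|$ if $k=1$. If $k=2$, it is at most $C\int|f\psi|+C\int(|\nabla w|+|\nabla u|^2)|\nabla u||\nabla\psi|$. We conclude by the H\"older and Sobolev inequalities.

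\subsection{Interior decay}

\begin{lemma}\label{interior}
Let $U$ be a state for $(L,t)$. Suppose that $\rho\le R\le r_0$, $B_R(x)\subset\Omega_t$, and $L$ meets $\ov B_\rho(x)$. Then, for every $\eps>0$,
$$\omega(x,\rho)\le Cq(\eps)^{N_\eps(L,x;\rho,R)}\big(\omega(x,R)+R^{1/2}\big).$$
\end{lemma}

\begin{proof}
Let $\phi$ be $w$ or $u$, and let $N=N_\eps(L,x;\rho,R)$. Put $R_j=2^{-j}R$ for $0\le j\le n$, where $\rho\le R_n<2\rho$. Let $\phi_j$ be the solution in $B_{R_j}(x)\setminus L$ such that $\phi-\phi_j\in H^k_0(B_{R_j}(x)\setminus L)$. By \eqref{EL}, $\omega_{\phi-\phi_j}(x,R_j)\le CR_j^{1/2}$. In $B_\rho(x)$ we have
$$\phi=\phi_0+\sum_{j=1}^n(\phi_j-\phi_{j-1})+(\phi-\phi_n),$$
and $\phi_j-\phi_{j-1}$ is a solution in $B_{R_j}(x)\setminus L$. Since $N_\eps(L,x;\rho,R_j)\ge N-j$, Corollary \ref{decay} gives
$$\omega_\phi(x,\rho)^{\frac12}\le Cq^{\frac N2}\big(\omega(x,R)+R^{\frac12}\big)^{\frac12}+C\sum_{j=1}^nq^{\frac{N-j}2}R_j^{\frac14}+CR_n^{\frac14}.$$
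The lemma follows because $q\ge2^{-1/4}$ and $n\ge N-1$.
\end{proof}

\subsection{Decay at the edge}
For $t>0$ we measure the strain in the added layer by
$$G(y)=\frac1t\int_0^t\big(|\sym\nabla w|+|\nabla^2u|\big)(y+s\,\mathbf n(y))\,ds,\qquad y\in\partial\Omega,$$
where $\mathbf n$ is the outer normal. For $t=0$ we put $G=0$. For $z\in\partial\Omega$, let
$$b(z,s)=\frac1s\Big(\int_{\partial\Omega\cap B_{2s}(z)}G\,d\HH\Big)^2\le C\int_{\partial\Omega\cap B_{2s}(z)}G^2\,d\HH.$$
By \eqref{bound} and the trace theorem, $\nabla u$ is bounded in $L^4$ on each curve parallel to $\partial\Omega$. Therefore, for $t>0$,
\begin{equation}\label{G}
\|G\|_{L^2(\partial\Omega)}^2\le C\Big(1+\frac1t\int_{\Omega_t\setminus\Omega}\mathcal W(U)\Big).
\end{equation}

\begin{lemma}\label{edge}
There are $\Lambda>2$ and $\eps_*\in(0,r_0)$ with the following property. Let $U$ be a state for $(L,t)$, $z\in\partial\Omega$ and $s\le\eps_*$. Assume that $\dist(z,L)+t\le\eps_*s$. If $t=0$, assume also that $L$ contains $\partial\Omega\cap B_{\eps_*}(z)\setminus B_{\eps_*s}(z)$. Then
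\begin{equation}\label{edgeest}
\omega(z,s)\le Cs^\alpha+C\sum_{j\ge1}2^{-j}b(z,\Lambda^js).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\Lambda>2$ with $C\Lambda^{-\alpha}\le\frac14$, for the constants of Proposition \ref{half}. We claim that, if $\eps_*$ is small enough, the hypotheses imply
\begin{equation}\label{step}
\omega(z,s/\Lambda)\le\tfrac12\omega(z,s)+C\big(s^{1/2}+b(z,s)\big).
\end{equation}
The hypotheses persist when $s$ increases up to $\eps_*$. So \eqref{edgeest} follows by iterating \eqref{step} and using \eqref{bound} at the largest scale.

Suppose that \eqref{step} fails with $\eps_*=1/n$ and $C=n$, for all large $n$. Put $\omega_n=\omega(z_n,s_n)$, computed for the $n$-th state. Since $\omega(z_n,s_n/\Lambda)\le\Lambda\omega_n$, we have
\begin{equation}\label{small}
s_n^{1/2}+b(z_n,s_n)=o(\omega_n).
\end{equation}
Consider the rescaled functions
$$\hat w_n(y)=\frac{w_n(z_n+s_ny)}{s_n^{1/2}\omega_n^{1/2}},\qquad\hat u_n(y)=\frac{u_n(z_n+s_ny)}{s_n^{3/2}\omega_n^{1/2}}.$$
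After rotating, we straighten the rescaled edges by diffeomorphisms that converge to the identity in $C^2$. We may then regard $\hat w_n$ and $\hat u_n$ as functions on $B^+$. By Lemma \ref{poinc} they are bounded in $H^1$ and $H^2$ respectively, and a subsequence converges weakly to some $(\hat w,\hat u)$. The rescaled supports converge to a set $K\subset\ov{B^+}$ which is anchored in $B_1$ and contains $0$.

Let $\phi$ be $\hat w$ or $\hat u$, and let $\phi_n$ be the corresponding sequence. By Lemma \ref{closure}, $\phi$ vanishes on $K$. By \eqref{EL} and \eqref{small}, it satisfies \eqref{free}. For $0\le\chi\in C_c^\infty(B_1)$, test the equation of $\phi_n$ with $\chi\phi_n$ and that of $\phi$ with $\chi\phi$. The terms containing derivatives of $\chi$ converge by Rellich's theorem. Hence $\int\chi Q(\mathcal D\phi_n)\to\int\chi Q(\mathcal D\phi)$. By Korn's inequality, $\phi_n\to\phi$ strongly in $H^k(B^+\cap B_{1/2})$. So the normalized energy of $(\hat w,\hat u)$ is at least $\frac12$ at radius $1/\Lambda$, and at most $1$ at radius $1$.

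It remains to check the hypothesis of Proposition \ref{half} on $T$. We may assume that $t_n=0$ for all $n$, or that $t_n>0$ for all $n$. In the first case $T\subset K$, and there is nothing to prove.

In the second case, let $V_n$ be $\hat w_n$ or $\nabla\hat u_n$, taken before straightening. On each rescaled curve parallel to $\partial\Omega$, with unit tangent $e$ and curvature $O(s_n)$,
$$\big|\partial_e(V_n\cdot e)\big|\le|\sym\nabla V_n|+Cs_n|V_n|.$$
We average over the parallel curves that fill the rescaled layer $\Omega_{t_n}\setminus\Omega$, whose thickness $t_n/s_n$ tends to $0$. The average of the right side tends to $0$ in $L^1_{\rm loc}(T)$, by \eqref{small}. As $V_n$ is bounded in $H^1$, the average of $V_n\cdot e$ converges in $L^2_{\rm loc}(T)$ to the trace of $\hat w_1$, respectively of $\partial_1\hat u$. These traces are therefore constant.

Proposition \ref{half} now bounds the normalized energy at radius $1/\Lambda$ by $\frac14$, a contradiction.
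\end{proof}

\section{The structure of optimal supports}

Let $K$ be a minimizer of \eqref{P} which is not a point, and take $d_0=\frac14\diam K$. Constants may now also depend on $\lambda$ and $\HH(K)$. We recall that a continuum of finite length is a Lipschitz image of an interval \cite[Section 4.4]{AT}. In particular, $K$ is rectifiable, arcwise connected and locally connected.

\subsection{The comparison inequality}

\begin{lemma}\label{compare}
Let $L\subset\ov\Omega$ be a continuum with $\diam L\ge2d_0$ and $\HH(L)\le\HH(K)$. Suppose that
$$K\subset L\cup\bigcup_{i=1}^n\ov B_\rho(x_i),$$
where $2\rho\le r_0$, $x_i\in\ov\Omega$, each $\ov B_\rho(x_i)$ meets $L$, and the discs $B_{2\rho}(x_i)$ have overlap at most $M$. Then, for small $t\ge0$, every state $U$ for $(L,t)$ satisfies
\begin{equation}\label{star}
\int_{\Omega_t\setminus\Omega}\mathcal W(U)+\lambda\big(\HH(K)-\HH(L)\big)\le Ct+C\rho\sum_{i=1}^n\big(\omega(x_i,2\rho)+\rho\big).
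\end{equation}
The constant depends on $M$ but not on $n$.
\end{lemma}

\begin{proof}
There is a diffeomorphism $\Psi:\ov\Omega_t\to\ov\Omega$ with $\|\Psi-{\rm id}\|_{C^2}\le Ct$. The set $\Psi(L)$ is a competitor in \eqref{P}, of length at most $\HH(L)+Ct$. Let $U'$ be a state for $(\Psi(L),0)$. Then $U'\circ\Psi$ is admissible for $(L,t)$. By \eqref{bound} and the minimality of $K$,
\begin{equation}\label{up}
I_t(U)\le I(U')+Ct=-\CC(\Psi(L))+Ct\le-\CC(K)+\lambda\big(\HH(L)-\HH(K)\big)+Ct.
\end{equation}

Next, let $\tilde U=U\prod_i(1-\chi_\rho(\cdot-x_i))$, restricted to $\Omega$. It vanishes on $K$, and equals $U$ outside the discs $B_{2\rho}(x_i)$. By Lemma \ref{poinc} and \eqref{bound}, in each of these discs
$$\int\big(|\nabla\tilde w|^2+|\nabla^2\tilde u|^2\big)\le C\rho\,\omega(x_i,2\rho),\qquad\int\big(|\nabla\tilde u|^4+|fu|\big)\le C\rho^2.$$
Since $\mathcal W\ge0$, we obtain
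$$-\CC(K)\le I(\tilde U)\le I_t(U)-\int_{\Omega_t\setminus\Omega}\mathcal W(U)+C\rho\sum_i\big(\omega(x_i,2\rho)+\rho\big).$$
Adding this to \eqref{up} gives \eqref{star}.
\end{proof}

\subsection{Absence of loops}

\begin{prop}\label{noloop}
The set $K$ contains no loop.
\end{prop}

\begin{proof}
Let $\Gamma\subset K$ be a loop. At $\HH$-almost every $x\in\Gamma$, the arclength parametrization of $\Gamma$ has a unit derivative and $\HH(K\cap B_r(x))=2r+o(r)$. Choose such a point $x$, lying in $\Omega$ if $\Gamma\not\subset\partial\Omega$.

Every small circle centered at $x$ meets $\Gamma$ at least twice. By the coarea inequality, there are arbitrarily small $\rho$ such that $K\cap\partial B_\rho(x)$ consists of exactly two points, both on $\Gamma$. Let $L=K\setminus B_\rho(x)$. Every component of $L$ contains one of these two points, and they are joined by $\Gamma\setminus B_\rho(x)$. So $L$ is a continuum, and $\HH(K)-\HH(L)\ge2\rho$. By \eqref{star}, a state for $(L,0)$ satisfies $\omega(x,2\rho)\ge c>0$ when $\rho$ is small.

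If $x\in\Omega$, then $L$ is two-sided at $(x,r)$ for $2\rho\le r\le R$, where $R>0$ does not depend on $\rho$. Lemma \ref{interior} gives $\omega(x,2\rho)\to0$ as $\rho\to0$.

Otherwise $\Gamma$ is a component of $\partial\Omega$. We may assume that $\eps_*$ is less than the distance between any two such components, and that $\eps_*\le\frac12$. Lemma \ref{edge} with $t=0$ and $s=\rho/\eps_*$ gives $\omega(x,2\rho)\le C\rho^\alpha$. Both cases are contradictory.
\end{proof}

\subsection{Finiteness inside the plate}
Any two points $x,y\in K$ are now joined by a unique arc $[x,y]\subset K$. Its length $d(x,y)$ defines a distance which induces the Euclidean topology. Indeed, by local connectedness, nearby points are joined inside a small disc, in which $K$ has small length.

Fix a root $x_*\in K$. We call \emph{tip} any local maximum point of $d(x_*,\cdot)$ on $K$.

\begin{lemma}\label{tips}
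(a) If there are finitely many tips, then $K$ is a finite tree.

(b) Let $y_1,\dots,y_n$ be distinct tips. For all small $\rho$, there is a continuum $L\subset K$ meeting each $\ov B_\rho(y_i)$ such that
$$K\setminus L\subset\bigcup_i\ov B_\rho(y_i),\qquad\HH(K)-\HH(L)\ge n\rho/2.$$
\end{lemma}

\begin{proof}
(a) Let $x\in K$ and $p\in[x_*,x]$ with $p\ne x$. The component $O$ of $K\setminus\{p\}$ containing $x$ is relatively open, and its closure is $O\cup\{p\}$. The maximum of $d(x_*,\cdot)$ on this closure is attained at some $y\in O$. Then $y$ is a tip and $p\in[x_*,y]$. So the union of the arcs from $x_*$ to the tips is dense in $K$. If there are finitely many tips, this union is closed and equals $K$.

(b) Let $p_i\in[x_*,y_i]$ with $d(p_i,y_i)=\rho/2$, and let $O_i$ be the component of $K\setminus\{p_i\}$ containing $y_i$. For $x\in O_i$ we have $d(x_*,x)=d(x_*,p_i)+d(p_i,x)$. If $d(p_i,x)>\rho/2$, then some point of $[p_i,x]$ within distance $2\rho$ of $y_i$ is farther from $x_*$ than $y_i$ is. This is impossible for small $\rho$. Hence $O_i\subset\ov B_\rho(y_i)$, and clearly $\HH(O_i)\ge\rho/2$. The set $L=K\setminus\bigcup_iO_i$ is closed and contains the $p_i$. It is connected because it contains $[x_*,x]$ whenever it contains $x$.
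\end{proof}

\begin{lemma}\label{count}
For $\eps>0$ and $R\le r_0$ there is $N(\eps,R)<\infty$ such that $N_\eps(K,y;0,R)\le N(\eps,R)$ for every tip $y$ with $B_R(y)\subset\Omega$.
\end{lemma}

\begin{proof}
Take $L$ from Lemma \ref{tips}(b) with $n=1$, and a state for $(L,0)$. For small $\rho$, \eqref{star} gives $\omega(y,2\rho)\ge c$, where $c>0$ is independent of $y$. The sets $K$ and $L$ agree outside $\ov B_\rho(y)$. So Lemma \ref{interior} and \eqref{bound} give
$$c\le CR^{-1}q(\eps)^{N_\eps(K,y;8\rho,R)}.$$
Now let $\rho\to0$.
\end{proof}

We shall use the following observation twice. Let $\eps$ be small, and suppose that $K$ is $\eps$-thin at $(x,r)$ with half-line $x+\R_+e$. Let $K'\subset K$ be a continuum joining $x$ to $\partial B_{4r}(x)$. Each point $y\in K$ with $\frac r4\le|y-x|\le4r$ is within $2\eps r$ of $x+|y-x|e$, and $K'$ meets every circle of radius at most $4r$ centered at $x$. It follows that
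\begin{equation}\label{two}
K'\text{ is two-sided at }(y,s)\quad\text{whenever }y\in K,\ \ r\le|y-x|\le2r,\ \ 16\eps r\le s\le r/2.
\end{equation}

\begin{prop}\label{noacc}
The tips have no accumulation point in $\Omega$.
\end{prop}

\begin{proof}
Suppose that tips $y_n\ne x$ converge to $x\in\Omega$. Passing to a subsequence, we may assume that, for some $R\le r_0$ and all $n$,
$$B_R(y_n)\subset\Omega,\qquad|y_n-x|\le R/2,\qquad|y_{n+1}-x|\le|y_n-x|/100.$$
Fix a small $\eps>0$ and an integer $m>N(\eps,R)+1$. The distances $|y_n-y_m|$, for $1\le n<m$, lie in distinct dyadic intervals. By Lemma \ref{count} at $y_m$, there are $n<m$ and $r\le R$ such that $r\le|y_n-y_m|<2r$ and $K$ is $\eps$-thin at $(y_m,r)$. By \eqref{two},
$$N_{1/2}(K,y_n;0,R)\ge\log_2\frac1{32\eps}-1.$$
For small $\eps$, this contradicts Lemma \ref{count} at $y_n$.
\end{proof}

\subsection{Finiteness at the free edge}

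\begin{prop}\label{finite}
There are finitely many tips. Hence $K$ is a finite tree.
\end{prop}

\begin{proof}
Suppose not. By Proposition \ref{noacc}, at least one of the following holds:
\begin{itemize}
\item[(A)] infinitely many tips lie on $\partial\Omega$;
\item[(B)] there are tips in $\Omega$ arbitrarily close to $\partial\Omega$.
\end{itemize}
We shall fix, in this order, a small $\delta>0$, a large integer $n$, distinct tips $y_1,\dots,y_n$, and a small $\rho$. The constants $C$ below depend on none of these choices.

\emph{Step 1. Cutting and pushing.} Let $L$ be given by Lemma \ref{tips}(b), let $t=\delta n\rho$, and let $U$ be a state for $(L,t)$. Put $\mathcal S=\int_{\Omega_t\setminus\Omega}\mathcal W(U)$. For small $\rho$ the discs $B_{2\rho}(y_i)$ are disjoint. Fix $\delta$ so that the term $Ct$ in \eqref{star} is at most $\lambda n\rho/8$. Then, for small $\rho$,
\begin{equation}\label{push}
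\mathcal S+\frac{\lambda n\rho}4\le C\rho\sum_{i=1}^n\omega(y_i,2\rho).
\end{equation}

\emph{Step 2. The energy at each tip.} We require $n\ge2/\delta$, so that $t\ge2\rho$. Let $d_i=\dist(y_i,\partial\Omega)$, let $z_i\in\partial\Omega$ be a point nearest to $y_i$, and put $s_i=2(d_i+t)/\eps_*$. The $d_i$ will be small enough that $s_i\le\eps_*$. We have
$$B_{d_i+t}(y_i)\subset\Omega_t\cap B_{s_i}(z_i),\qquad\dist(z_i,L)+t\le\eps_*s_i.$$
Apply Lemma \ref{interior} between the radii $2\rho$ and $d_i+t$, and then Lemma \ref{edge}. This gives
\begin{equation}\label{each}
\omega(y_i,2\rho)\le C\big(\omega(z_i,s_i)+s_i^{1/2}\big)\le Cs_i^\alpha+CT_i,\qquad T_i=\sum_{j\ge1}2^{-j}b(z_i,\Lambda^js_i).
\end{equation}

\emph{Step 3. Choice of the tips.} We claim that the tips can be chosen so that, for small $\rho$,
\begin{equation}\label{ortho}
\sum_{i=1}^ns_i^\alpha\le1,\qquad\sum_{i=1}^nT_i\le C\|G\|^2_{L^2(\partial\Omega)}.
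\end{equation}
The first bound only requires the $d_i$ to be small. For the second, choose $J$ with $2^{-J}\le1/n$, and put $A_i=\partial\Omega\cap B_{2\Lambda^Js_i}(z_i)$. The terms $j>J$ contribute at most $C\|G\|^2/n$ to each $T_i$.

In case (A), take distinct tips on $\partial\Omega$. For small $\rho$ the sets $A_i$ are disjoint, and the terms $j\le J$ contribute at most $C\int_{A_i}G^2$ to $T_i$. So \eqref{ortho} holds.

In case (B), take $d_1\gg d_2\gg\dots\gg d_n>0$, so that $\sum_{l>i}\HH(A_l)\le s_i/n$ for all $i$ and all small $\rho$. The sets $A_i'=A_i\setminus\bigcup_{l>i}A_l$ are disjoint. For $j\le J$, split the integral defining $b(z_i,\Lambda^js_i)$ into its parts in $A_i'$ and in $\bigcup_{l>i}A_l$. The Cauchy--Schwarz inequality gives
$$b(z_i,\Lambda^js_i)\le C\int_{A_i'}G^2+\frac C{s_i}\Big(\sum_{l>i}\HH(A_l)\Big)\|G\|^2\le C\int_{A_i'}G^2+\frac Cn\|G\|^2.$$
Again \eqref{ortho} follows.

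\emph{Step 4. Conclusion.} Combining \eqref{push}, \eqref{each}, \eqref{ortho} and \eqref{G}, we find
$$\mathcal S+\frac{\lambda n\rho}4\le C\rho\Big(1+\frac{\mathcal S}t\Big)=C\rho+\frac C{\delta n}\,\mathcal S.$$
This is impossible when $n>\max(C/\delta,4C/\lambda)$. So there are finitely many tips, and $K$ is a finite tree by Lemma \ref{tips}(a).
\end{proof}

\subsection{$C^{1,\alpha}$ regularity}
We call \emph{vertices} the endpoints and the branch points of the finite tree $K$. Let $x_0\in K\cap\Omega$ be a point which is not an endpoint. Choose $r_1\le r_0/20$ so that $B_{20r_1}(x_0)\subset\Omega$ contains no vertex, except possibly $x_0$. Constants may now depend on $r_1$.

\begin{lemma}\label{nothin}
There is $\eps>0$ such that $K$ is not $\eps$-thin at $(x,r)$ for any $x\in K\cap B_{r_1}(x_0)$ and $r\le r_1$.
\end{lemma}

\begin{proof}
Suppose that $K$ is $\eps$-thin at $(x,r)$, with $\eps$ small. There are two arcs $\Gamma_1,\Gamma_2\subset K$ from $x$ to endpoints of $K$ which meet only at $x$. Each $\Gamma_i$ contains a subarc $\Gamma_i'$ which lies in the annulus $\{r\le|y-x|\le2r\}$ and joins its two boundary circles. One of these subarcs, say $\Gamma_2'$, contains no vertex.

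Removing the interior of $\Gamma_2'$ splits $K$ into two trees. One contains $\Gamma_1$, and the other contains an end $p$ of $\Gamma_2'$. Join $p$ by a segment to a point of $\Gamma_1'$ at the same distance from $x$. This segment has length at most $4\eps r$. We obtain a continuum $L\supset\Gamma_1$ with $\HH(K)-\HH(L)\ge r/2$.

For $0\le i\le1/\eps$, choose $x_i\in\Gamma_1'$ with $|x_i-x|=r+i\eps r$, and put $\rho=8\eps r$. By thinness, the discs $\ov B_\rho(x_i)$ cover $\Gamma_2'$, and their doubles have bounded overlap. By \eqref{two}, $L$ is two-sided at $(x_i,s)$ for $2\rho\le s\le r/2$. Lemma \ref{interior}, with $R=r_1$ and thinness parameter $\frac12$, gives $\omega(x_i,2\rho)\le C\eps^\alpha$ for any state for $(L,0)$. Then \eqref{star} reads $\lambda r/2\le Cr(\eps^\alpha+\eps)$, which fails for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence was shown in Section 2, and $K$ is a finite tree by Proposition \ref{finite}.

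We prove (1). Let $x\in K\cap B_{r_1}(x_0)$, let $\rho$ be small, and let $L$ be a continuum which agrees with $K$ outside $\ov B_\rho(x)$ and is not longer than $K$. By Lemma \ref{nothin}, $L$ is not $\eps$-thin at $(x,r)$ for $4\rho<r\le r_1$. So Lemma \ref{interior} gives $\omega(x,2\rho)\le C\rho^\alpha$ for any state for $(L,0)$. By \eqref{star},
\begin{equation}\label{almost}
\HH(K)\le\HH(L)+C\rho^{1+\alpha}.
\end{equation}

Let $\gamma_0:[s,s+\rho]\to K\cap B_{r_1}(x_0)$ be an arc parametrized by length, with no vertex in its interior. Replacing it by its chord, we get $\rho-|\gamma_0(s+\rho)-\gamma_0(s)|\le C\rho^{1+\alpha}$. If $\ov e$ denotes the mean value of $\dot\gamma_0$ on this interval, then
$$\frac1\rho\int_s^{s+\rho}|\dot\gamma_0-\ov e|^2=1-|\ov e|^2\le C\rho^\alpha.$$
By Campanato's criterion, $K$ is a $C^{1,\alpha/2}$ arc near $x_0$ if $x_0$ is not a vertex. If $x_0$ is a branch point, each branch is $C^{1,\alpha/2}$ up to $x_0$.

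Suppose that two branches leave $x_0$ at an angle less than $120^\circ$. Replace their initial pieces of length $\rho$ by the shortest network joining $x_0$ to the two other ends of these pieces. This saves a length $c\rho$ with $c>0$, contradicting \eqref{almost}. So a branch point has exactly three branches, and they form angles of $120^\circ$.

Finally we prove (2). An endpoint $y\in\Omega$ is a tip if the root is chosen elsewhere. By Lemma \ref{count}, for every $\eps>0$ the set $K$ is $\eps$-thin at $(y,2^{-j})$ for all large $j$. The annuli of consecutive scales overlap, and $K$ meets every small circle centered at $y$. Hence every local Hausdorff limit of $(K-y)/r$, as $r\to0$, is a half-line.
\end{proof}

\subsection{The clamped edge}

\begin{proof}[Proof of Theorem \ref{clamped}]
Regard $\Omega$ as a compactly contained part of a large disc $\Omega'$, and extend $f$ by zero. If $\partial\Omega\subset L\subset\ov\Omega$, the compliance of $L$ is the same in $\Omega$ and in $\Omega'$. We use the states of the plate $\Omega'$, always with $t=0$. Then Lemma \ref{interior} applies at every point of $\ov\Omega$ with a fixed radius $R$, and \eqref{star} holds for all competitors with $\partial\Omega\subset L\subset\ov\Omega$.

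The proof of Proposition \ref{noloop} shows that no loop of $K$ meets $\Omega$. Since $\partial\Omega$ is itself a loop, each $x\in K\cap\Omega$ is joined to $\partial\Omega$ by a unique arc of $K$ that meets $\partial\Omega$ only at its end. The length of this arc, extended by zero on $\partial\Omega$, is continuous on $K$. We use it in place of $d(x_*,\cdot)$, and call tips its local maximum points in $K\cap\Omega$.

Lemma \ref{tips}(b) is unchanged, and its competitors contain $\partial\Omega$. Lemma \ref{count} now holds for all tips with the same $R$. So the proof of Proposition \ref{noacc} excludes accumulation anywhere in $\ov\Omega$, and there are finitely many tips. As in Lemma \ref{tips}(a), $K$ is the union of $\partial\Omega$ and of the arcs joining the tips to $\partial\Omega$. The proofs of (1) and (2) are local and remain valid, with the arcs $\Gamma_i$ ending at endpoints or on $\partial\Omega$.
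\end{proof}

\appendix
\section{Sobolev functions vanishing on a continuum}

We collect the standard facts used above.

\begin{lemma}\label{poinc}
Let $O$ be the plane or one of the sets $\Omega_t$, and let $x\in\ov O$ and $\rho>0$, with $2\rho\le r_0$ in the second case. Let $L\subset\ov O$ be a closed set meeting $\partial B_s(x)$ for every $s\in(\rho,2\rho)$. Put $B=O\cap B_{2\rho}(x)$. If $\phi\in H^k(B)$ vanishes on $L$, locally in $B_{2\rho}(x)$, then
$$\|\nabla^j\phi\|_{L^p(B)}\le C\rho^{k-j-1+2/p}\|\nabla^k\phi\|_{L^2(B)}\qquad\text{for }j<k,\ p\in\{2,4\}.$$
The same holds in the half-plane when $x$ is on its boundary.
\end{lemma}

\begin{proof}
It suffices to treat $k=1$, and by density we may assume that $\phi$ is smooth. For $\rho<s<2\rho$, the set $\ov O\cap\partial B_s(x)$ is an arc or a circle, and it contains a zero of $\phi$. The one-dimensional Poincar\'e inequality bounds $\phi$ in $L^2(B\setminus B_\rho(x))$ by $C\rho\|\nabla\phi\|_{L^2(B)}$. The set $B$ is star-shaped with respect to a disc of radius comparable to $\rho$. The Sobolev--Poincar\'e inequality on $B$ completes the proof.
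\end{proof}

\begin{lemma}\label{closure}
(a) On a Lipschitz domain, a function $\phi\in H^1$ vanishes on a closed set $L$ if and only if $\phi=0$ quasi-everywhere on $L$. A function $\phi\in H^2$ vanishes on $L$ if and only if $\phi=0$ on $L$ and $\nabla\phi=0$ quasi-everywhere on $L$.

(b) Let $L_n\to L$ in the Hausdorff distance, where the $L_n$ are continua and $\diam L>0$. If $\phi_n$ vanishes on $L_n$ and $\phi_n\rightharpoonup\phi$ in $H^k$, then $\phi$ vanishes on $L$. The same holds locally in a disc in which the sets $L_n$ are anchored.
\end{lemma}

\begin{proof}
Part (a) is \cite[Theorem 9.1.3]{AH} in the plane. On a Lipschitz domain it follows by extension, see \cite[Lemma A.1]{LP}.

For (b), extend the functions and localize them with a cut-off in a disc $B$ that does not contain $L$. For large $n$, the open sets $B\setminus L_n$ have connected complements. By \v Sver\'ak's theorem \cite{Sv}, weak limits of functions in $H^1_0(B\setminus L_n)$ belong to $H^1_0(B\setminus L)$. This settles the case $k=1$. For $k=2$, apply it to $\nabla\phi_n$, note that $\phi_n\to\phi$ locally uniformly, and use (a).
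\end{proof}

\begin{lemma}\label{korn}
Let $L\subset\ov\Omega$ be a continuum with $\diam L\ge d_0$, and let $0\le t\le r_0$. If $w$ and $u$ vanish on $L$, then
$$\|w\|_{H^1(\Omega_t)}\le C\|\sym\nabla w\|_{L^2(\Omega_t)},\qquad\|u\|_{H^2(\Omega_t)}\le C\|\nabla^2u\|_{L^2(\Omega_t)},$$
where $C$ depends only on $\Omega$ and $d_0$.
\end{lemma}

\begin{proof}
Suppose that the first inequality fails for $t=0$. Korn's second inequality, Blaschke's theorem and Lemma \ref{closure} then produce a nonzero infinitesimal rigid motion vanishing on a continuum of positive diameter. This is impossible. The case $t>0$ follows from the uniform bound
$$\|w\|_{H^1(\Omega_t)}\le C\big(\|\sym\nabla w\|_{L^2(\Omega_t)}+\|w\|_{L^2(\Omega)}\big).$$
For $u$, apply the result to $\nabla u$, and use that $u$ has a zero.
\end{proof}

\end{document}
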